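\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RD}{{\mathbb{R}^2}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\ird}{\int_{\RD}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Competing logarithmic self-interaction for all exponents]{The planar Schr\"odinger equation with competing logarithmic self-interaction: the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J20, 35J61, 35B53}
\keywords{logarithmic kernels; competing nonlocal terms; nonradial solutions; compact support; nonexistence}

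\begin{document}

\begin{abstract}
We consider the equation
\[
-\Delta u+(\log|\cdot|*|u|^2)u=(\log|\cdot|*|u|^q)|u|^{q-2}u\qquad\text{in }\RD,
\]
for which Azzollini, d'Avenia and Pomponio found infinitely many radial solutions when $8/3<q<4$. We prove that there are infinitely many classical solutions with finite energy for every $q>1$, with the necessary exception of $q=2$. Nontrivial radial solutions exist if and only if $q>2$. For $1<q<2$ our solutions change sign and have compact support. We also treat the equation with two arbitrary powers.
\end{abstract}

\maketitle

\section{Introduction}

The Choquard equation $-\Delta u+u=(|x|^{-1}*u^2)u$ in $\R^3$ is the model case of a Schr\"odinger equation whose potential is generated by the solution itself. Its variational theory goes back to Lieb \cite{Lieb} and Lions \cite{Lions}, and its extensions to general Riesz kernels and nonlinearities are surveyed in \cite{MVSurvey}. The competition between an attractive and a repulsive Riesz term is studied by d'Avenia, Mederski and Pomponio \cite{dMP}.

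In the plane the Newtonian kernel is logarithmic, so it is unbounded from above and from below, and the energy is no longer finite on $H^1(\RD)$. Stubbe \cite{Stu} proposed to work in a space with a logarithmic weight. In this setting Cingolani and Weth \cite{CW} and Du and Weth \cite{DW} obtained ground states and infinitely many solutions, including nonradial ones, for equations with one attractive logarithmic term.

Azzollini, d'Avenia and Pomponio \cite{ADP} introduced the problem with two logarithmic terms
\begin{equation}\label{eq}\tag{$\mathcal P$}
-\Delta u+(\log|\cdot|*|u|^2)u=(\log|\cdot|*|u|^q)|u|^{q-2}u\qquad\text{in }\RD,
\end{equation}
together with its generalization
\begin{equation}\label{eqp}\tag{$\mathcal P_p$}
-\Delta u+(\log|\cdot|*|u|^p)|u|^{p-2}u=(\log|\cdot|*|u|^q)|u|^{q-2}u\qquad\text{in }\RD.
\end{equation}
They found infinitely many radial solutions of \eqref{eq} for $8/3<q<4$, and of \eqref{eqp} for $p>1$ and $2p^2/(p+1)<q<2p$, and they asked what happens for the other exponents. We know of no later result outside these ranges. Here we answer the question for \eqref{eq} for all $q>1$.

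For $k>1$ and a real function $u$ we write
\[
\|u\|_{*,k}^k:=\ird\log(2+|x|)|u|^k\,dx,\qquad
V_{0,k}(u):=\ird\ird\log|x-y|\,|u(x)|^k|u(y)|^k\,dx\,dy.
\]
The energy associated with \eqref{eqp} is
\[
I(u):=\|\n u\|_2^2+\frac1pV_{0,p}(u)-\frac1qV_{0,q}(u),
\]
and $u$ has \emph{finite energy} if $\|\n u\|_2$, $\|u\|_{*,p}$ and $\|u\|_{*,q}$ are finite. The last two conditions are needed for the convolutions to be defined. For $p=2<q$ this is the notion used in \cite{ADP}.

We shall prove the following.

\begin{theorem}\label{main}
Let $q>1$. If $q\ne2$, then \eqref{eq} has a sequence of classical solutions $u_n$ with finite energy such that $I(u_n)\to+\infty$. More precisely:
\begin{enumerate}
\item[(i)] if $q>2$, the solutions can be taken radial, and one of them is positive;
\item[(ii)] if $1<q<2$, they can be taken sign-changing and compactly supported in any given neighbourhood of the circle $|x|=e^{-1/4}$, while $u=0$ is the only radial solution with finite energy.
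\end{enumerate}
If $q=2$, then $u=0$ is the only solution with finite energy.
\end{theorem}

For (i) we use the functional setting of \cite{ADP} and, as in that paper, the augmented functional of Jeanjean \cite{J} and of Hirata, Ikoma and Tanaka \cite{HIT}. The restriction on $q$ in \cite{ADP} comes from the bound on Cerami sequences, and Lemma \ref{lebound} removes it.

Case (ii) needs a different approach, because the origin is no longer a local minimum of $I$ and there are no nontrivial radial solutions. We look for solutions with $2n$ sectors of alternating sign. We penalize the nonlinearities outside an annulus, in the spirit of del Pino and Felmer \cite{dPF} and of Moroz and Van Schaftingen \cite{MV}. As $n\to\infty$, the penalized solutions concentrate at the radius $e^{-1/4}$, which maximizes $r^4\log(1/r)$. Near this circle $\log|\cdot|*|u|^q$ is negative. The sublinear term is therefore an absorption, and it forces the solution to vanish before the penalized region is reached.

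Section \ref{funct} contains the functional framework, and Section \ref{proof} the proof of Theorem \ref{main}. In Section \ref{gen} we show that \eqref{eqp} has nontrivial radial solutions exactly when $q>p$. For every $p>5/3$ we also determine all $q>1$ for which it has a nontrivial solution of any kind.

Throughout, $C$ and $c$ denote positive constants which may change from line to line, $B_R$ is the disc of radius $R$ about the origin, and $M_k(u):=\|u\|_k^k$.

\section{Functional framework and preliminary results}\label{funct}

Let $p,q>1$. We denote by $\Ha_r$ and $\X_r$ the reflexive Banach spaces of radial functions for which, respectively,
\[
\|u\|:=\|\n u\|_2+\|u\|_p\qquad\text{and}\qquad\|u\|_\X:=\|\n u\|_2+\|u\|_{*,p}
\]
are finite. We write $L^k_*$ for the weighted Lebesgue space with norm $\|\cdot\|_{*,k}$. We recall the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
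\|u\|_k\le C\|\n u\|_2^{1-p/k}\|u\|_p^{p/k},\qquad p\le k<\infty.
\end{equation}
The next three statements are essentially contained in \cite{ADP,CW}. The first rests on the argument of Strauss \cite{S}.

\begin{lemma}\label{emb}
Every $u\in\Ha_r$ satisfies $|u(x)|\le C|x|^{-2/(p+2)}\|u\|$. For $k>p$ the embedding $\Ha_r\hookrightarrow L^k_*$ is compact.
\end{lemma}

\begin{proof}
We have $|u(r)|^{1+p/2}\le\frac{p+2}{2r}\int_r^\infty|u|^{p/2}|u'|s\,ds\le Cr^{-1}\|u\|^{1+p/2}$. Hence $\log(2+|x|)|u|^{k-p}\to0$ at infinity, uniformly on bounded subsets of $\Ha_r$. Rellich's theorem completes the proof.
\end{proof}

Let $V_{1,k}$ and $V_{2,k}$ be defined like $V_{0,k}$, with the kernels $\log(2+|x-y|)$ and $\log(1+2/|x-y|)$, so that $V_{0,k}=V_{1,k}-V_{2,k}$.

\begin{proposition}\label{C1}
For $k>1$ we have $V_{1,k}\in C^1(L^k_*)$ and $V_{2,k}\in C^1(L^{4k/3})$, with derivatives bounded on bounded sets, and
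\[
M_k(u)^2\log2\le V_{1,k}(u)\le C\|u\|_{*,k}^{2k},\qquad0\le V_{2,k}(u)\le C\|u\|_{4k/3}^{2k}.
\]
If $q>p$, then $I\in C^1(\X_r)$, and its critical points have finite energy and solve \eqref{eqp} in the sense of distributions.
\end{proposition}

\begin{proof}
The first kernel is at most $\log(2+|x|)+\log(2+|y|)$, so it defines a bounded bilinear form on $L^1_*$. The second is at most $2/|x-y|$, so it defines one on $L^{4/3}$, by the Hardy--Littlewood--Sobolev inequality. We compose these forms with the $C^1$ map $u\mapsto|u|^k$ and apply Lemma \ref{emb}. If $u$ is radial, so are all the terms of \eqref{eqp}, and radial test functions suffice.
\end{proof}

\begin{lemma}\label{wk}
Let $u$ have finite energy, let $k\in\{p,q\}$, and put $w_k:=\log|\cdot|*|u|^k$. Then $w_k\in C^1(\RD)$ and $w_k(x)/\log|x|\to M_k(u)$ as $|x|\to\infty$. If $u$ is radial, then
\begin{equation}\label{newton}
w_k(r)=\ird\log\max\{r,|y|\}\,|u(y)|^k\,dy,\qquad0\le rw_k'(r)\le M_k(u).
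\end{equation}
Every distributional solution of \eqref{eqp} with finite energy is of class $C^2$.
\end{lemma}

\begin{proof}
By \eqref{GN}, $|u|^k\in L^1_*\cap L^m$ for $1\le m<\infty$. Thus $w_k\in W^{2,m}_{\rm loc}$ for all such $m$, and the region $|x-y|<1$ gives a bounded contribution to $w_k(x)$. The quotient $\log^+|x-y|/\log|x|$ tends to $1$ and is at most $1+\log(1+|y|)$ for $|x|\ge e$, so the limit follows by dominated convergence. Formula \eqref{newton} is Newton's theorem. Finally, a solution belongs to every $W^{2,m}_{\rm loc}$. Hence $\Delta u$ is locally H\"older continuous, and Schauder's estimates apply.
\end{proof}

The nonradial solutions will be constructed on the strip $S:=\R\times(0,\pi)$, whose points are denoted by $\xi=(t,\theta)$ and $\eta=(s,\varphi)$. On $H^1_0(S)$ we use the norm $\|U\|_S:=\|\n U\|_{L^2(S)}$. The Poincar\'e inequality $\|U\|_2\le\|U\|_S$ holds with optimal constant, and $H^1_0(S)\hookrightarrow L^m(S)$ for $2\le m<\infty$.

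We shall use the local maximum estimate \cite[Theorems 8.17 and 8.25]{GT}: if $0\le U\in H^1(B_2)$ and $-\Delta U\le AU+f$, with $A$ constant, then
\begin{equation}\label{local}
\sup_{B_1}U\le C_A\big(\|U\|_{L^2(B_2)}+\|f\|_{L^2(B_2)}\big).
\end{equation}
For $U\in H^1_0(S)$ the same holds on the intersections of $S$ with discs of arbitrary centre.

For $0<\beta\le1/2$ the function $\phi_\beta(\theta):=\cos\big(\sqrt{1-\beta^2}\,(\theta-\frac\pi2)\big)$ is positive on $[0,\pi]$, and
\begin{equation}\label{phibeta}
-\Delta(e^{-\beta t}\phi_\beta)=(1-2\beta^2)e^{-\beta t}\phi_\beta.
\end{equation}
Part (b) below is a form of the classical compact support principle, see \cite{PS}.

\begin{lemma}\label{barrier}
Let $0\le U\in H^1_0(S)$, with $U\le h$ on $\{t=T\}$.
\begin{enumerate}
\item[(a)] If $0<\beta\le1/2$ and $-\Delta U\le(1-2\beta^2)U$ for $t>T$, then $U\le C_\beta he^{-\beta(t-T)}$ for $t>T$.
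\item[(b)] Let $1<q<2$, $m=2/(2-q)$ and $\nu\ge m^2h^{2-q}$. If $\Delta U\ge\nu\one_{\{t<T+1\}}U^{q-1}$ for $t>T$, then $U=0$ for $t>T+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) take $Z=he^{-\beta(t-T)}\phi_\beta/\min\phi_\beta$. In (b) take $Z=h((T+1-t)^+)^m$, for which $\Delta Z=m(m-1)h^{2-q}Z^{q-1}$. In both cases $Z$ is a supersolution, and $W:=(U-Z)^+\in H^1_0(S\cap\{t>T\})$. Testing with $W$ gives $\|\n W\|_2^2\le(1-2\beta^2)\|W\|_2^2$ in (a), and $\|\n W\|_2^2\le0$ in (b). Hence $W=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We keep the exponent $p$ in the notation, since the same arguments are needed in Section \ref{gen}.

\subsection{Radial solutions for $q>p$}
In this subsection $1<p<q$. We introduce the Nehari and Poho\v zaev functionals
\[
N(u):=\|\n u\|_2^2+V_{0,p}(u)-V_{0,q}(u),\qquad
P(u):=\frac{4V_{0,p}(u)+M_p(u)^2}p-\frac{4V_{0,q}(u)+M_q(u)^2}q.
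\]

\begin{lemma}\label{lebound}
A subset of $\X_r$ on which $I$, $N$ and $P$ are bounded is bounded in $\Ha_r$.
\end{lemma}

\begin{proof}
From the identities
\[
I-\frac P4=\|\n u\|_2^2+\frac{M_q^2}{4q}-\frac{M_p^2}{4p},\qquad
I-\frac Nq=\Big(1-\frac1q\Big)\|\n u\|_2^2+\Big(\frac1p-\frac1q\Big)V_{0,p}
\]
we obtain $\|\n u\|_2+M_q\le C(1+M_p)$ and $V_{0,p}\le C$. Now $1\le\log r+\log^+(e/r)$ for all $r>0$, and $\log^+(e/|\cdot|)\in L^{q/(q-p)}(\RD)$. By H\"older's inequality in the variable $y$,
\[
M_p^2\le V_{0,p}+\ird\ird\log^+\frac e{|x-y|}\,|u(x)|^p|u(y)|^p\,dy\,dx\le C+CM_pM_q^{p/q}.
\]
Thus $M_p^2\le C(1+M_p)^{1+p/q}$. As $p<q$, this bounds $M_p$, and then $\|\n u\|_2$.
\end{proof}

\begin{lemma}\label{compact}
Let $\{u_j\}\subset\X_r$ and $b>0$ satisfy
\begin{equation}\label{PSP}
I(u_j)\to b,\qquad I'(u_j)\to0\ \text{ in }\X_r',\qquad N(u_j)\to0,\qquad P(u_j)\to0.
\end{equation}
Then a subsequence converges in $\X_r$.
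\end{lemma}

\begin{proof}
By Lemmas \ref{lebound} and \ref{emb} we may assume that $u_j\to u$ weakly in $\Ha_r$, almost everywhere, and strongly in $L^k_*$ for each $k>p$. So $V_{2,p}$ and $V_{0,q}$ converge along the sequence, and $N(u_j)\to0$ gives
\[
\|\n u_j\|_2^2+V_{1,p}(u_j)\to V_{2,p}(u)+V_{0,q}(u).
\]
If $u=0$ we would get $I(u_j)\to0$. Hence $u\ne0$, and $\int_{B_R}|u_j|^p\ge c$ for some $R$ and all large $j$. It follows that
\[
W_j:=\log(2+|\cdot|)*|u_j|^p\ge c\log(2+|x|).
\]
Since $\int W_j|u_j|^p=V_{1,p}(u_j)$ is bounded, $\{u_j\}$ is bounded in $\X_r$. In particular $u\in\X_r$ and $W_j\le C\log(2+|x|)$.

By Proposition \ref{C1}, the relation $I'(u_j)[u_j-u]\to0$ reduces to
\[
\ird\n u_j\cdot\n(u_j-u)+\ird W_j|u_j|^{p-2}u_j(u_j-u)\to0.
\]
The functions $|u_j-u|$ are bounded in $L^p_*$ and tend to zero almost everywhere, hence weakly. Therefore $\int W_j|u|^{p-1}|u_j-u|\to0$. Also $\int\n u\cdot\n(u_j-u)\to0$. Subtracting, and using the lower bound on $W_j$, we find
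\[
\|\n(u_j-u)\|_2^2+\ird\log(2+|x|)\big(|u_j|^{p-2}u_j-|u|^{p-2}u\big)(u_j-u)\to0.
\]
The last integral is at least $(\|u_j\|_{*,p}^{p-1}-\|u\|_{*,p}^{p-1})(\|u_j\|_{*,p}-\|u\|_{*,p})$. So $\|u_j\|_{*,p}\to\|u\|_{*,p}$, and $u_j\to u$ in $L^p_*$ by uniform convexity.
\end{proof}

For $(\alpha,s,v)\in\R^2\times\X_r$ let $\rho(\alpha,s,v):=e^\alpha v(e^{-s}\cdot)$. The map $\rho$ is continuous, and the operators $\rho(\alpha,s,\cdot)$ form a locally bounded group on $\X_r$. The functional $\Phi:=I\circ\rho$ is given by
\[
\Phi(\alpha,s,v)=e^{2\alpha}\|\n v\|_2^2+\frac{e^{2p\alpha+4s}}p\big(V_{0,p}(v)+sM_p(v)^2\big)-\frac{e^{2q\alpha+4s}}q\big(V_{0,q}(v)+sM_q(v)^2\big).
\]
It is of class $C^1$, and with $u=\rho(\alpha,s,v)$ we have
\begin{equation}\label{dPhi}
\partial_\alpha\Phi=2N(u),\qquad\partial_s\Phi=P(u),\qquad\partial_v\Phi[w]=I'(u)[\rho(\alpha,s,w)].
\end{equation}

As $s\to+\infty$, $\Phi(s,s,v)\to-\infty$ and $\|\rho(s,s,v)\|\to\infty$, uniformly on the unit sphere of any finite dimensional subspace. Let $\mathbb D^n$ be the closed unit ball of $\R^n$. We can then fix odd continuous maps $\gamma_n:\partial\mathbb D^n\to\X_r$ with $I\circ\gamma_n<0$ and $\|\gamma_n\|>n$, and with $\gamma_1(1)\ge0$. Let $\mathcal G_n$ be the set of odd continuous extensions of $\gamma_n$ to $\mathbb D^n$, and put
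\[
b_n:=\inf_{\gamma\in\mathcal G_n}\max_{\mathbb D^n}I\circ\gamma.
\]

\begin{lemma}\label{levels}
We have $b_n>0$ for every $n$, and $b_n\to+\infty$.
\end{lemma}

\begin{proof}
By \eqref{GN} and Young's inequality,
\[
V_{2,p}(u)\le C\|\n u\|_2^{p/2}\|u\|_p^{3p/2}\le\tfrac{\log2}2\|u\|_p^{2p}+C\|\n u\|_2^{2p}.
\]
Lemma \ref{emb} and Proposition \ref{C1} then give $I(u)\ge c\|u\|^{2p}-C\|u\|^{2q}$ for small $\|u\|$. Every $\gamma\in\mathcal G_n$ meets each small sphere of $\Ha_r$, so $b_n>0$.

Fix $R>0$ and enumerate the positive rationals as $r_1,r_2,\dots$. For $n\ge R$ choose $\gamma\in\mathcal G_n$ with $I\circ\gamma\le b_n+1$. We apply the Borsuk--Ulam theorem on the boundary of $\{\|\gamma\|<R\}$, which is a bounded symmetric open neighbourhood of $0\in\R^n$. It yields $v_n\in\gamma(\mathbb D^n)$ with $\|v_n\|=R$ and $\int_{B_{r_i}}v_n=0$ for $i<n$. Then $v_n\rightharpoonup0$ in $\Ha_r$, so that $V_{2,p}(v_n)+V_{1,q}(v_n)\to0$. Consequently
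\[
\liminf_nb_n+1\ge\min\Big\{\Big(\frac R2\Big)^2,\ \frac{\log2}p\Big(\frac R2\Big)^{2p}\Big\},
\]
and $R$ is arbitrary.
\end{proof}

\begin{proposition}\label{radial}
If $1<p<q$, each $b_n$ is a critical value of $I$ on $\X_r$. At the level $b_1$ there is a nonnegative critical point, which is positive if $p\ge2$.
\end{proposition}

\begin{proof}
Let $0<\e<b_n/2$, choose $\gamma\in\mathcal G_n$ with $I\circ\gamma\le b_n+\e$, and put $A:=\{(0,0)\}\times\gamma(\mathbb D^n)$. We claim that some $z\in\R^2\times\X_r$ satisfies
\[
|\Phi(z)-b_n|\le2\e,\qquad\operatorname{dist}(z,A)\le2\sqrt\e,\qquad\|\Phi'(z)\|<8\sqrt\e.
\]
Otherwise the equivariant deformation lemma \cite[Lemmas 2.3 and 3.1]{W} provides a continuous map $\Theta$ of $\R^2\times\X_r$ into itself which commutes with $(\alpha,s,v)\mapsto(\alpha,s,-v)$, is the identity on $\{\Phi<b_n-2\e\}$, and sends $A$ into $\{\Phi\le b_n-\e\}$. Then $\rho\circ\Theta(0,0,\gamma(\cdot))\in\mathcal G_n$ contradicts the definition of $b_n$.

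Letting $\e\to0$ and using \eqref{dPhi}, we obtain a sequence satisfying \eqref{PSP} with $b=b_n$. By Lemma \ref{compact}, $b_n$ is a critical value.

If $n=1$ we may replace $\gamma(\sigma)$ by $\operatorname{sgn}(\sigma)|\gamma(\sigma)|$. The bound on $\operatorname{dist}(z,A)$ then shows that the critical point does not change sign, and we may take it nonnegative. For $p\ge2$ it is positive by the strong maximum principle.
\end{proof}

\subsection{Nonexistence of radial solutions for $q<p$}

\begin{proposition}\label{noradial}
If $1<q<p$, then $u=0$ is the only radial solution of \eqref{eqp} with finite energy.
\end{proposition}

\begin{proof}
Suppose that $u\ne0$ is such a solution.

\emph{Step 1: $u$ vanishes outside $B_1$.} By the equation, the function
\[
H(r):=r^2\Big(\frac{u'^2}2+\frac{w_q|u|^q}q-\frac{w_p|u|^p}p\Big)
\quad\text{satisfies}\quad
H'=(r^2w_q)'\frac{|u|^q}q-(r^2w_p)'\frac{|u|^p}p.
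\]
As $r\to\infty$ we have $u\to0$, $w_k\sim M_k\log r$ and $(r^2w_k)'\sim2M_kr\log r$, by Lemmas \ref{emb} and \ref{wk}. Since $q<p$, for large $r$ we get $H\ge r^2|u|^q$ and $H'\ge0$. The finiteness of the energy gives $\int^\infty H(r)r^{-1}dr<\infty$. Hence $H$, and so $u$, vanishes for large $r$.

Let $R$ be the largest radius in the support of $u$, and suppose that $R>1$. By \eqref{newton}, $w_q(R)=M_q\log R>0$. Near $R$ we therefore have $|H'|\le C|u|^q\le CH$. Since $H(R)=0$, Gronwall's lemma gives $u=0$ near $R$, a contradiction.

\emph{Step 2: a weighted identity.} Put $v(t):=u(e^{-t})$ for $t\ge0$. Then $v$ and $v'$ are bounded, $v\in C^2$, and $v(0)=v'(0)=0$. In particular
\[
0<E:=\int_0^\infty\frac{v'(t)^2}{t^2}\,dt<\infty.
\]
By \eqref{newton} the equation reads
\[
v''+e^{-2t}\big(W_p|v|^{p-2}v-W_q|v|^{q-2}v\big)=0,\qquad W_k(t):=2\pi\int_0^\infty\min\{t,s\}|v(s)|^ke^{-2s}\,ds.
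\]
We multiply by $v'/t$ and integrate by parts. All boundary terms vanish, and we get
\[
\frac E2=2\pi\int_0^\infty\!\!\int_0^\infty m(t,s)\Big(\frac{z^q}q-\frac{z^p}p\Big)e^{-2t-2s}\,ds\,dt,\qquad z:=|v(t)v(s)|,
\]
where $m(t,s):=-e^{2t}\partial_t\big(e^{-2t}\min\{1,s/t\}\big)$. This kernel equals $2$ for $s>t$ and $2s/t+s/t^2$ for $s<t$. Hence $0\le m\le2+\one_{\{s<t\}}(st)^{-1/2}$.

By the Cauchy--Schwarz inequality $v(t)^2\le Et^3/3$. Since $\sigma^{q-1}-\sigma^{p-1}\le1$ for all $\sigma\ge0$, we have
\[
\frac{z^q}q-\frac{z^p}p\le z\le\frac E3(st)^{3/2}.
\]
Therefore
\[
1\le\frac{4\pi}3\bigg[2\Big(\int_0^\infty t^{3/2}e^{-2t}dt\Big)^2+\frac12\Big(\int_0^\infty te^{-2t}dt\Big)^2\bigg]=\frac{4\pi}3\Big[\frac{9\pi}{256}+\frac1{32}\Big]<0.6,
\]
which is absurd.
\end{proof}

\subsection{Nonradial solutions for $q<p$}
Let $1<q<p$ and let $n$ be a large integer. In this subsection constants do not depend on $n$, and $o(1)$ refers to $n\to\infty$. Set
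\[
a_n:=(2en^3)^{\frac1{2p-2}},\qquad\e_n:=a_n^{-2(p-q)}.
\]
We extend $U\in H^1_0(S)$ to a function which is odd and $2\pi$-periodic in $\theta$. Identifying $\RD$ with $\mathbb C$, we then define
\begin{equation}\label{lift}
u(x):=a_nU(t,\theta),\qquad x=\exp\Big(-\frac14+\frac{t+i\theta}n\Big).
\end{equation}
To write the equation for $U$ we need the kernels
\begin{gather*}
\kappa(\tau,\sigma):=e^{2(\tau+\sigma)}\big(1-4\max\{\tau,\sigma\}\big),\qquad
\Gamma(\xi,\eta):=-\frac12\sum_\pm\log\big|1-e^{-|t-s|+i(\theta\pm\varphi)}\big|,\\
K_n(\xi,\eta):=\kappa\Big(\frac tn,\frac sn\Big)+\frac4ne^{2(t+s)/n}\,\Gamma(\xi,\eta),
\end{gather*}
and we put $K_n[f](\xi):=\int_SK_n(\xi,\eta)f(\eta)\,d\eta$. These kernels are symmetric, and
\begin{equation}\label{Gamma}
\Gamma\ge-\log2,\qquad\sup_{\xi\in S}\|\Gamma(\xi,\cdot)\|_{L^m(S)}<\infty\quad(1\le m<\infty).
\end{equation}
Moreover, since $e^\tau(1-\tau)<1$ for $\tau\ne0$,
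\begin{equation}\label{kappa}
0<\kappa(\tau,\sigma)\le1\quad\text{for }\tau,\sigma<\tfrac14,\qquad\text{and }\kappa=1\text{ only at }(0,0).
\end{equation}

\begin{lemma}\label{reduction}
Let $n>10$. Suppose that $0\le U\in H^1_0(S)$ satisfies $U\le e^{-t/5}$ for large $t$, and that
\begin{equation}\label{strip}
-\Delta U=K_n[U^p]U^{p-1}-\e_nK_n[U^q]U^{q-1}\qquad\text{in }S.
\end{equation}
Then \eqref{lift} defines a classical solution of \eqref{eqp} with finite energy, and
\[
I(u)=4na_n^2\Big(\frac12\|U\|_S^2-\frac1{2p}\int_SK_n[U^p]U^p+\frac{\e_n}{2q}\int_SK_n[U^q]U^q\Big).
\]
\end{lemma}

\begin{proof}
The change of variables is conformal, with $dx=e^{-1/2}n^{-2}e^{2t/n}d\xi$. We have $u\in H^1_{\rm loc}(\RD)$, $\|\n u\|_2^2=2na_n^2\|U\|_S^2$, and $u=O(|x|^{-n/5})$ at infinity. So $u$ has finite energy.

Each $\eta\in S$ corresponds to $2n$ points $e^{2\pi ij/n}y$ and $e^{2\pi ij/n}\bar y$, at which $|u|$ takes the same value. The logarithms of their distances from $x$ add up to
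\[
\log|x^n-y^n|+\log|x^n-\bar y^n|=-\frac n2+2\max\{t,s\}-2\Gamma(\xi,\eta).
\]
Hence, for $\xi\in S$,
\[
w_k(x)=-\frac{a_n^ke^{-2t/n}}{2\sqrt e\,n}K_n[U^k](\xi),\qquad\Delta u(x)=\sqrt e\,a_nn^2e^{-2t/n}\Delta U(\xi).
\]
By the choice of $a_n$, this gives the formula for $I(u)$ and turns \eqref{strip} into \eqref{eqp} in the sector $0<\arg x<\pi/n$. Across the rays $\arg x=j\pi/n$ the function $u$ is odd and $w_k$ is even, so \eqref{eqp} holds weakly in $\RD\setminus\{0\}$. It holds in $\RD$ because the nonlinear terms are in $L^2_{\rm loc}$ and a point has zero capacity. Lemma \ref{wk} gives the regularity.
\end{proof}

For the rest of this subsection we assume that $p\ge2$ and $q\ne2$. Fix $\delta\in(0,1/12)$ and let $\Lambda:=S\cap\{|t|\le3\delta n\}$. Put $L:=+\infty$ in $\Lambda$, while in $S\setminus\Lambda$
\[
L:=0\quad\text{if }q<2,\qquad L:=e^{-|t|/5}\quad\text{if }q>2.
\]
Only the first alternative occurs in Theorem \ref{main}. For $k\in\{p,q\}$ let
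\[
g_k(U):=\min\{U^+,L\}^{k-1},\qquad G_k(U):=k\int_0^Ug_k(\sigma)\,d\sigma.
\]
The penalized functional on $H^1_0(S)$ is
\begin{equation}\label{Jn}
J_n(U):=\frac12\|U\|_S^2-\frac1{2p}\int_SK_n[G_p(U)]G_p(U)+\frac{\e_n}{2q}\int_SK_n[G_q(U)]G_q(U).
\end{equation}
Its critical points solve
\begin{equation}\label{pen}
-\Delta U=K_n[G_p(U)]g_p(U)-\e_nK_n[G_q(U)]g_q(U),
\end{equation}
and they are nonnegative, as one sees by testing with $U^-$.

Let $\omega:=e^{3|t|/n}$ and $|f|_n:=\|\omega f\|_1+\|\omega f\|_2$. Since $|\kappa(\tau,\sigma)|\le4e^{3|\tau|+3|\sigma|}$, \eqref{Gamma} gives
\begin{equation}\label{Kest}
|K_n[f]|\le C\omega|f|_n,\qquad\Big|K_n[f](\xi)-\int_S\kappa\Big(\frac tn,\frac sn\Big)f(\eta)\,d\eta\Big|\le\frac Cn\omega|f|_n.
\end{equation}
The function $\omega L^{k-1}$ tends to zero in $(L^2\cap L^\infty)(S\setminus\Lambda)$ as $n\to\infty$. For fixed large $n$, Rellich's theorem in $\Lambda$ and dominated convergence outside $\Lambda$ show that $U_j\rightharpoonup U$ implies $\omega g_k(U_j)\to\omega g_k(U)$ in $L^2\cap L^4$. Thus $U\mapsto G_k(U)$ is $C^1$ for the norm $|\cdot|_n$, and the nonlocal terms of $J_n$ are $C^1$ with compact gradients.

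We have $0\le G_k(U)\le kg_k(U)U$. By the Sobolev and H\"older inequalities, uniformly on bounded subsets of $H^1_0(S)$,
\begin{equation}\label{Gest}
|\one_\Lambda g_k(U)U|_n\le Cn^{(2-k)^+/2},\qquad|\one_{S\setminus\Lambda}\,g_k(U)U|_n=o(1).
\end{equation}
Define
\[
\Sigma:=\sup\{\|U\|_p^p:\|U\|_S=1\},\qquad\ell:=\Sigma^{-2/(p-1)}.
\]
Note that $\Sigma=\ell=1$ when $p=2$.

\begin{lemma}\label{MP}
For large $n$, $J_n$ has a critical point $U_n$ with $\|U_n\|_S^2\to\ell$ and $J_n(U_n)\to\frac{p-1}{2p}\ell$. Moreover $\int_{\{|t|\ge\delta n/2\}}U_n^p\to0$ and, uniformly in $\Lambda$,
\begin{equation}\label{pot}
K_n[G_p(U_n)]=\sqrt\ell\,\kappa(t/n,0)+o(1),\qquad K_n[G_q(U_n)]\ge c.
\end{equation}
\end{lemma}

\begin{proof}
Write $J_n(U)=\frac12\|U\|_S^2-\frac1{2p}D_n(U)+R_n(U)$, where
\[
D_n(U):=\int_\Lambda K_n[\one_\Lambda(U^+)^p](U^+)^p.
\]
If $q<2$, then $(p-q)/(p-1)\ge2-q$, so $\e_n\le n^{-3(2-q)}$. In every case $\e_nn^{(2-q)^+}\to0$. By \eqref{Kest} and \eqref{Gest}, $R_n(U)$ and $R_n'(U)[U]$ therefore tend to zero uniformly on bounded sets.

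We use a cut-off as in Jeanjean and Le Coz \cite{JL}. Take $\chi\in C_0^\infty(\R)$ equal to $1$ on $[0,2\ell]$, and let $\tilde J_n$ be obtained from $J_n$ by replacing $R_n(U)$ with $\chi(\|U\|_S^2)R_n(U)$. Uniformly on $H^1_0(S)$,
\begin{equation}\label{unif}
\tilde J_n(U)=\frac12\|U\|_S^2-\frac1{2p}D_n(U)+o(1),\qquad\tilde J_n'(U)[U]=\|U\|_S^2-D_n(U)+o(1).
\end{equation}
Hence the Palais--Smale sequences of $\tilde J_n$ are bounded. The gradient of $\tilde J_n$ is $(1+2\chi'R_n)U$ plus a compact map, and $1+2\chi'R_n\ge1/2$ for large $n$. So $\tilde J_n$ satisfies the Palais--Smale condition.

By \eqref{kappa} and \eqref{Kest}, $D_n(U)\le(\Sigma^2+C/n)\|U\|_S^{2p}$. Thus $\tilde J_n\ge\frac{p-1}{2p}\ell-o(1)$ on the sphere $\|U\|_S^2=\ell$. On the other hand, $D_n(V)\to\|V\|_p^{2p}$ for every $0\le V\in C_0^\infty(S)$, so there are $V_n$ with $\|V_n\|_S=1$ and $D_n(V_n)\to\Sigma^2$. Then
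\[
\tilde J_n(\tau V_n)\to\frac{\tau^2}2-\frac{\Sigma^2\tau^{2p}}{2p}\qquad\text{locally uniformly in }\tau\ge0.
\]
This limit has maximum $\frac{p-1}{2p}\ell$ and is negative for large $\tau$. The mountain pass theorem \cite{AR} gives critical points $U_n$ of $\tilde J_n$ whose levels tend to $\frac{p-1}{2p}\ell$. By \eqref{unif}, $\|U_n\|_S^2\to\ell$ and $D_n(U_n)\to\ell$. In particular $\tilde J_n=J_n$ near $U_n$.

Let $\mu_n$ be the image of the measure $\one_\Lambda U_n^p\,d\xi$ under the map $\xi\mapsto t/n\in[-3\delta,3\delta]$. We have
\[
\limsup_n\int_SU_n^p\le\Sigma\ell^{p/2}=\sqrt\ell,\qquad\iint\kappa\,d\mu_n\,d\mu_n=D_n(U_n)+o(1)\to\ell.
\]
By \eqref{kappa}, the only possible weak limit of $\mu_n$ is the point mass of weight $\sqrt\ell$ at $0$. This proves the assertion on $\int U_n^p$ and, with \eqref{Kest} and \eqref{Gest}, the first part of \eqref{pot}.

Finally, $\|U_n\|_{L^p(\Lambda)}\ge c$ and $\|U_n\|_{2p}\le C$, so $\|U_n\|_{L^q(\Lambda)}\ge c$ by interpolation. Since $K_n\ge c$ on $\Lambda\times\Lambda$ and the contribution of $S\setminus\Lambda$ is $o(1)$, the second part of \eqref{pot} follows.
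\end{proof}

\begin{proposition}\label{nonradial}
Let $p\ge2$, $1<q<p$ and $q\ne2$. For every large $n$, \eqref{eqp} has a sign-changing classical solution $u_n$ with finite energy, and $I(u_n)\to+\infty$. If $q<2$, then $u_n$ is supported in $\{|\log|x|+\frac14|\le3\delta\}$.
\end{proposition}

\begin{proof}
It is enough to prove that $U_n\le L$. Indeed \eqref{pen} then coincides with \eqref{strip}, and Lemma \ref{reduction} gives solutions with $I(u_n)=4na_n^2J_n(U_n)\to+\infty$.

By \eqref{pot},
\begin{equation}\label{inside}
-\Delta U_n+c\,\e_nU_n^{q-1}\le\big(\sqrt\ell\,\kappa(t/n,0)+o(1)\big)U_n^{p-1}\qquad\text{in }\Lambda.
\end{equation}
In $S\setminus\Lambda$ the right-hand side of \eqref{pen} vanishes if $q<2$. If $q>2$, it is bounded in absolute value by $C\omega L^{q-2}U_n=o(1)U_n$, by \eqref{Kest} and \eqref{Gest}. Thus $-\Delta U_n\le C(U_n+U_n^{p-1})$ in $S$, and \eqref{local} gives $U_n\le C$. Now $-\Delta U_n\le CU_n$, so \eqref{local} and Lemma \ref{MP} show that $U_n\to0$ uniformly on $\{|t|\ge\delta n\}$.

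We deduce that
\[
-\Delta U_n\le(1-2\beta^2)U_n\qquad\text{for }|t|>\delta n.
\]
If $p>2$, this holds with $\beta=1/2$, because $U_n^{p-2}\to0$ in that region. If $p=2$, it holds with some $\beta\in(0,1/2]$ depending only on $\delta$, because $\ell=1$ and $\kappa(\tau,0)<1$ for $\delta\le|\tau|\le3\delta$. Lemma \ref{barrier}(a), applied at both ends of the strip, gives
\[
U_n\le Ce^{-\beta(|t|-\delta n)}\qquad\text{for }|t|>\delta n.
\]

If $q>2$, then $\beta=1/2$. Outside $\Lambda$ we get $U_n\le Ce^{-|t|/3}\le L$ for large $n$.

If $q<2$, we use that $U_n\le h_n:=Ce^{-\beta\delta n}$ for $|t|\ge2\delta n$. Since $\e_n$ decays only like a power of $n$, both $h_n^{p-q}$ and $h_n^{2-q}$ are $o(\e_n)$. By \eqref{inside},
\[
\Delta U_n\ge\tfrac c2\,\e_n\one_\Lambda U_n^{q-1}\qquad\text{for }|t|>2\delta n.
\]
Lemma \ref{barrier}(b) gives $U_n=0$ for $|t|>2\delta n+1$, and so again $U_n\le L$.
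\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $p=2$. Part (i) follows from Proposition \ref{radial} and Lemmas \ref{levels} and \ref{wk}. Part (ii) follows from Proposition \ref{noradial} and from Proposition \ref{nonradial} with $\delta$ small. If $q=2$, a solution with finite energy is a harmonic function in $L^2(\RD)$, so it vanishes.
\end{proof}

\section{The generalized problem \eqref{eqp}}\label{gen}

Proposition \ref{nonradial} leaves out the exponent $q=2$ and the range $p<2$. The first is a true exception. To see this we adapt the method of exponential weights used to exclude embedded eigenvalues of Schr\"odinger operators, see \cite{K,FHHH}.

\begin{proposition}\label{q2}
If $q=2<p$, then $u=0$ is the only solution of \eqref{eqp} with finite energy.
\end{proposition}

\begin{proof}
Suppose that $u\ne0$ is such a solution, and write $r=|x|$.

\emph{Step 1: $u\to0$ at infinity.} For large $r$ we have $w_p\ge0$ and $w_2\le C\log r$, hence $-\Delta|u|\le C|u|\log r$ by Kato's inequality. Rescaling \eqref{local} to the disc of centre $x$ and radius $(\log r)^{-1/2}$, we obtain
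\[
u(x)^2\le C\log r\int_{|y-x|<1}u^2\,dy.
\]
This tends to zero because $u\in L^2_*$. Fix $R\ge3$ such that $u\not\equiv0$ in $B_{R/2}$, and such that $w_p\ge0$ and $|u|\,\|u\|_\infty\le1$ outside $B_R$. Set
\[
c_0:=\min\Big\{1,\ \frac{p-2}{9p}\int_{B_{R/2}}u^2\Big\}.
\]

\emph{Step 2: a virial identity.} Let $Z$ be a $C^1$ vector field with bounded derivative, and put
\[
k_Z(x,y):=\frac{(Z(x)-Z(y))\cdot(x-y)}{|x-y|^2},\qquad z:=|u(x)u(y)|.
\]
Suppose first that $Z$ has compact support. We multiply the equation by $2Z\cdot\n u$ and use $2\int|u|^kZ\cdot\n w_k=\iint k_Zz^k$. This gives
\[
\ird\Big[2DZ(\n u,\n u)-\operatorname{div}Z\Big(|\n u|^2+\frac2pw_p|u|^p-w_2u^2\Big)\Big]+\iint k_Z\Big(\frac{z^2}2-\frac{z^p}p\Big)=0.
\]
The identity extends to general $Z$ by dominated convergence, since for a cut-off function $\chi$ the fields $\chi(\cdot/j)Z$ are uniformly Lipschitz. Take $Z=\n\psi$, where $\psi$ has bounded weak derivatives of orders two, three and four. Adding the equation tested with $u\Delta\psi$, we obtain
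\begin{equation}\label{virial}
\ird\big[4D^2\psi(\n u,\n u)-u^2\Delta^2\psi\big]+\frac{2(p-2)}p\ird w_p|u|^p\Delta\psi+\iint k_{\n\psi}\Big(z^2-\frac2pz^p\Big)=0.
\end{equation}

\emph{Step 3: choice of the weight.} Fix a smooth $\zeta\ge0$ with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. For large $A$ let $\psi$ be radial with $\psi'=h$, where
\[
\lambda(r):=\zeta(r)\Big(\sqrt{(A-\tfrac{c_0}2\log r)^+}-1\Big)^+,\qquad h'(r)=\exp\int_0^r\lambda,\qquad h(0)=0.
\]
The function $\lambda$ is Lipschitz with compact support in $(0,\infty)$, so $\psi$ is admissible. Since $h$ is increasing and convex, $0\le h/r\le h'$, that is, $0\le D^2\psi\le h'\,\mathrm{Id}$.

We have $\Delta^2\psi=h'''+2h''/r-h'/r^2+h/r^3$. Expanding $\int h'(2u_r+\lambda u)^2\,dx\ge0$ and integrating by parts, we find that the first integral in \eqref{virial} is at least
\[
\ird\Big(h'\lambda'+\frac{rh'-h}{r^3}\Big)u^2\ge\ird h'\lambda'u^2.
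\]
For $r\ge2$ we have $(1+\lambda)|\lambda'|\le c_0/(4r)\le1$. So for $r\ge R$
\[
h(r)\ge h'(r)\int_0^1e^{-(1+\lambda(r))s}\,ds\ge\frac{h'(r)}{2(1+\lambda(r))},\qquad\text{whence}\qquad h'|\lambda'|\le\frac{c_0h}{2r}.
\]

The second integrand in \eqref{virial} is nonnegative outside $B_R$. Outside $B_R\times B_R$ we have $z\le1$, so the third is at least $\frac{p-2}pk_{\n\psi}z^2\ge0$. If $r\ge R$ and $|y|\le R/2$, then
\[
k_{\n\psi}(x,y)\ge\frac{(h(r)-h(|y|))(r-|y|)}{|x-y|^2}\ge\frac{h(r)}{9r}.
\]
The remaining integrals, over $B_R$ and $B_R\times B_R$, are bounded in absolute value by $C\sqrt A\,h'(R)$, with $C$ independent of $A$. Altogether
\[
\frac{c_0}2\int_{|x|>R}\frac{h(r)}ru^2\,dx\le C\sqrt A\,h'(R).
\]
For $r\ge R+2$ and large $A$ we have $h(r)\ge h'(R+1)\ge e^{\sqrt A/2}h'(R)$. Letting $A\to\infty$, we get $u=0$ outside $B_{R+2}$.

Now $u$ solves $-\Delta u=Qu$ with $Q=w_2-w_p|u|^{p-2}\in L^\infty_{\rm loc}$. By Carleman's unique continuation theorem \cite{C}, a solution of such an equation which vanishes on an open set vanishes identically. This is a contradiction.
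\end{proof}

For $p<2$ we penalize only from a thin layer inside the unit circle outwards.

\begin{proposition}\label{sub}
If $5/3<p<2$ and $1<q<p$, then \eqref{eqp} has sign-changing classical solutions $u_n$, compactly supported in $B_1$, with $I(u_n)\to+\infty$.
\end{proposition}

\begin{proof}
Put $d(\xi):=n/4-t$ and $\lambda:=n^{-1/(2p-2)}$. We use the functional \eqref{Jn} with $\Lambda:=S\cap\{d\ge1\}$, with $L=+\infty$ in $\Lambda$ and $L=0$ elsewhere. Let
\[
\mathcal D_k(U):=\int_\Lambda K_n[\one_\Lambda(U^+)^k](U^+)^k,\qquad m_k(U):=\int_\Lambda e^{2t/n}(U^+)^k.
\]
By \eqref{Gamma}, on $\Lambda\times\Lambda$
\begin{equation}\label{Kpos}
K_n(\xi,\eta)=\frac4ne^{2(t+s)/n}\big(\min\{d(\xi),d(\eta)\}+\Gamma(\xi,\eta)\big)\ge\frac cne^{2(t+s)/n}.
\end{equation}
Also $K_n\le Ce^{(t+s)/n}(1+|\Gamma|)$ there, and $H^1_0(S)$ embeds compactly in $L^m(\Lambda,e^{t/n}d\xi)$ for $1\le m<\infty$. Hence $\mathcal D_p$ and $\mathcal D_q$ are $C^1$ with compact gradients. H\"older's inequality with exponents $2/p$ and $2/(2-p)$ gives
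\begin{gather}
K_n[\one_\Lambda(U^+)^p]\le Ce^{2t/n}\min\{n,d\}\,n^{-p/2}\|U\|_S^p\quad\text{in }\Lambda,\label{Kup}\\
\mathcal D_p(U)\le Cn^{1-p/2}\|U\|_S^p\,m_p(U)\le Cn^{2-p}\|U\|_S^{2p}.\label{Dup}
\end{gather}

Since $\mathcal D_q\ge0$, we have $J_n(U)-\frac1{2p}J_n'(U)[U]\ge\frac{p-1}{2p}\|U\|_S^2$. So $J_n$ satisfies the Palais--Smale condition, and by \eqref{Dup} it has positive infimum on small spheres. Let $V:=\lambda\phi(t/n)\sin\theta$, with a fixed nonzero $0\le\phi\in C_0^\infty(-1,0)$. Using $n\lambda^{2p}=\lambda^2$ and $a_n\lambda\ge1$, we find
\[
J_n(\tau V)\le n\lambda^2\big(C\tau^2+C\tau^{2q}-c\tau^{2p}\big),\qquad\tau\ge0.
\]
The mountain pass theorem thus gives a nonzero critical point $U_n\ge0$ with $\|U_n\|_S^2\le Cn\lambda^2$. From $\|U_n\|_S^2\le\mathcal D_p(U_n)$ and \eqref{Dup} we get
\[
\|U_n\|_S^2\ge cn\lambda^2,\qquad m_p(U_n)\ge cn\lambda^p.
\]
As $m_2(U_n)\le Cn\lambda^2$ and $q<p<2$, interpolation yields $m_q(U_n)\ge cn\lambda^q$.

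Let $h:=\lambda^{p/(2-p)}$. By \eqref{pen}, \eqref{Kup} and Young's inequality,
\[
-\Delta U_n\le C\lambda^pd^+U_n^{p-1}\le\tfrac14U_n+Che^{d/2}\qquad\text{in }S.
\]
By \eqref{phibeta}, $Z:=C'he^{d/2}\phi_{1/2}$ is a supersolution of the last inequality when $C'$ is large. On $\{U_n>Z\}$ we have $|\n Z|\le CZ\le CU_n$, so we may test with $(U_n-Z)^+\in H^1_0(S)$. This gives $U_n\le Z$, and in particular $U_n\le Ch$ for $d\le2$.

In the layer $1<d<2$, \eqref{Kpos} and \eqref{Kup} now give
\[
\Delta U_n\ge c\,\e_n\lambda^qU_n^{q-1}-C\lambda^pU_n^{p-1}\ge\big(c\,\e_n\lambda^q-Ch^{2-q}\big)U_n^{q-1},
\]
while $\Delta U_n=0$ for $d<1$. Since $p>5/3$,
\[
\frac{h^{2-q}}{\e_n\lambda^q}=\big(a_n^2\lambda^{\frac2{2-p}}\big)^{p-q}=Cn^{\frac{p-q}{p-1}\left(3-\frac1{2-p}\right)}\to0.
\]
Lemma \ref{barrier}(b), with $T=n/4-2$, shows that $U_n=0$ outside $\Lambda$ for large $n$. So $U_n$ solves \eqref{strip}. Lemma \ref{reduction} gives a solution $u_n$ supported in $\{|x|\le e^{-1/n}\}$, with $I(u_n)\ge cn^2a_n^2\lambda^2\to+\infty$.
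\end{proof}

When $q=p$, a solution with finite energy is a harmonic function in $L^p(\RD)$ and hence vanishes. Together with Propositions \ref{radial}, \ref{noradial}, \ref{nonradial}, \ref{q2} and \ref{sub}, this proves our final result.

\begin{theorem}\label{mainp}
Let $p,q>1$, and consider classical solutions of \eqref{eqp} with finite energy.
\begin{enumerate}
\item[(i)] Nontrivial radial solutions exist if and only if $q>p$. In that case there is a sequence of them with diverging energies, and one of them is nonnegative.
\item[(ii)] If $q=p$ or $q=2<p$, there is no nontrivial solution.
\item[(iii)] If $q<p$, $q\ne2$ and $p>5/3$, there is a sequence of nonradial sign-changing solutions with diverging energies. They have compact support when $q<2$.
\end{enumerate}
In particular, for $p\ge2$ nontrivial solutions exist if and only if $q\notin\{2,p\}$.
\end{theorem}

\begin{remark}
The only exponents for which Theorem \ref{mainp} does not decide existence are $1<q<p\le5/3$. There any nontrivial solution must be nonradial, and we do not know whether one exists.
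\end{remark}

\end{document}
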